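# The local obstructions conjecture for perfect phylogeny holds exactly up to five states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local obstructions conjecture asserts that for each $r$ there is a constant $f(r)$ such that a set of $r$-state characters has a perfect phylogeny whenever every subset of at most $f(r)$ characters has one. It was known to hold for $r\le3$ and to fail for $r\ge8$. We settle all the remaining cases: it holds for $r=4,5$ and fails for $r=6,7$.

## 1. Introduction

An *$r$-state character* on a finite set $X$ of *taxa* is a partition of $X$ into at most $r$ parts, called *states*. A *tree on $X$* is an unrooted tree with leaf set $X$. For $P\subseteq X$, the *span* $T[P]$ is the smallest subtree of $T$ containing $P$. The tree *displays* a character if its states have pairwise vertex-disjoint spans. A set of characters is *compatible* if one tree, called a perfect phylogeny, displays them all.

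Let $f(r)$ be the least integer, if one exists, such that every incompatible set of $r$-state characters has an incompatible subset of size at most $f(r)$.

**Previous results.** Buneman [1] proved $f(2)=2$, and Lam, Gusfield and Sridhar [4] proved $f(3)=3$. Habib and To [2] showed $f(4)\ge5$, and Shutters, Vakati and Fernández-Baca [5] showed $f(r)\ge\lfloor r/2\rfloor\lceil r/2\rceil+1$, provided these constants exist. Van Iersel, Jones and Kelk [3] proved that $f(r)$ does not exist for $r\ge8$. They left open $r=4,5,6,7$, which includes the case of DNA characters. I know of no later progress on these cases.

**New results.** The first theorem improves the main theorem of [3] from eight states to six.

**Theorem 1.** *For every $n\ge2$ there is an incompatible set of $2n$ six-state characters on $3n+1$ taxa, all of whose proper subsets are compatible. Each character has at most three non-singleton states.*

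The second shows that six is optimal.

**Theorem 2.** *There is an absolute constant $K$ such that every incompatible set of five-state characters remains incompatible when restricted to some set of at most $K$ taxa.*

There are at most $5^K$ five-state characters on $K$ taxa. Keeping one character for each distinct restriction gives $f(4)\le f(5)\le5^K$.

**Corollary 3.** *The constant $f(r)$ exists if and only if $r\le5$.*

Our constant $K$ comes from Ramsey's theorem. We do not determine the values of $f(4)$ and $f(5)$.

The construction for Theorem 1 follows the strategy of [3]: two long trees can be spliced together once any one character is dropped. For Theorem 2 we show that, with five states, such trees can be spliced without dropping a character (Sections 4 and 5). We then find two such trees in any large minimal obstruction (Section 6). The only outside tools are Ramsey's theorem and the Helly property, which says that finitely many pairwise intersecting subtrees of a tree have a common vertex.

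## 2. Preliminaries

A tree on a subset of $X$ displays a character if it displays its restriction. Spans in such a tree refer to the taxa present. We write $T|P$ for $T[P]$ with degree-two vertices suppressed. Every compatible set is displayed by a binary tree.

A tree displays a character with $k$ states if and only if its vertices can be coloured by the states so that each leaf gets its own state and each colour class is connected. Such a colouring has exactly $k-1$ *change edges*, meaning edges whose ends have different colours.

A *cluster* is the set of taxa on one side of an edge. A set *crosses* $S$ if it meets both $S$ and its complement. For a nonempty proper subset $P$ of the leaves, the *$T$-branches* of $P$ are the sets of taxa in the components of $T-V(T[P])$. Let $d_T(P)$ be their number. We use the following facts throughout.

**(B1)** Branches are clusters. A cluster disjoint from $P$ lies in one branch of $P$. In particular, $d_T(P)=1$ if and only if $P$ is a cluster.

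**(B2)** Suppose $T$ displays a character with $k\ge2$ states. Then at most one state crosses any given cluster, each branch of a state is a union of states, and
$$\sum_{P\text{ a state}}\bigl(d_T(P)-1\bigr)\le k-2 .$$

For the inequality, contract the colour classes. This gives a tree on $k$ vertices in which $P$ has degree at least $d_T(P)$. The other assertions are immediate.

Given two distinguished leaves $a,b$, the *spine* is the path from $a$ to $b$. The *position* of a taxon is the spine vertex nearest to it. We write $u<_Tv$ if the position of $u$ is strictly closer to $a$ than that of $v$. We write $u\le_Tv$ if equal positions are also allowed.

A *$T$-prefix* is a cluster containing $a$ but not $b$, that is, the set of taxa before some spine edge. The prefixes are nested. In a cluster containing neither $a$ nor $b$, all taxa have the same position.

## 3. Six states: proof of Theorem 1

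The taxa are
$$a,\ b,\qquad p_1,\dots,p_n,\qquad s_1,\dots,s_n,\qquad q_1,\dots,q_{n-1}.$$
Symbols whose index is out of range are omitted below. Put $G_i=\{p_i,q_i,s_i\}$, and let $G_{\le i}$ and $G_{\ge i}$ be the corresponding unions. The characters are
$$
\begin{aligned}
\alpha_1&=\{a,p_1\}\mid q_1\mid \text{rest},\\
\alpha_j&=\{a\}\cup G_{\le j-2}\mid p_{j-1}\mid s_{j-1}\mid\{q_{j-1},p_j\}\mid q_j\mid\{s_j,b\}\cup G_{\ge j+1} &&(2\le j\le n),\\
\beta_j&=\{a,p_{j-1},s_{j-1},s_j\}\cup G_{\le j-2}\mid q_{j-1}\mid\{p_j,q_j\}\mid p_{j+1}\mid s_{j+1}\mid\{q_{j+1},b\}\cup G_{\ge j+2} &&(1\le j<n),\\
\beta_n&=\text{rest}\mid q_{n-1}\mid\{p_n,b\}.
\end{aligned}
$$

**Incompatibility.** Suppose $T$ displays all of these. We show by induction on $i$ that
$$p_i<_Ts_j\quad\text{for all }j\ge i. \tag{1}$$
For $i=1$, the character $\alpha_1$ makes the paths $a$–$p_1$ and $s_j$–$b$ disjoint, which gives (1).

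Assume (1) for some $i<n$. The position of $p_i$ lies on the path $a$–$s_i$. By $\beta_i$, the path $p_i$–$q_i$ avoids this vertex, so $q_i$ has the same position as $p_i$. Thus $q_i<_Ts_j$ for all $j\ge i+1$. By $\alpha_{i+1}$, the path $q_i$–$p_{i+1}$ avoids the path $s_j$–$b$, and so avoids the position of $s_j$. Hence $p_{i+1}<_Ts_j$, completing the induction.

In particular $p_n<_Ts_n$. But $\beta_n$ makes the paths $a$–$s_n$ and $p_n$–$b$ disjoint, so $s_n<_Tp_n$. This is a contradiction.

**Minimality.** Fix $1\le i\le n$ and consider the list
$$a,\ (p_1q_1),s_1,\dots,(p_{i-1}q_{i-1}),s_{i-1},\ \ [\,p_i,s_i\,],\ \ s_{i+1},(q_ip_{i+1}),\dots,s_n,(q_{n-1}p_n),\ b,$$
where the two bracketed entries may be taken in either order. Form a tree by attaching the entries, in order, to successive interior vertices of a path from $a$ to $b$. An entry $(uv)$ is a *cherry*: a new vertex adjacent to the path and to the leaves $u,v$.

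A state that is a singleton or a cherry cannot have its span meet that of another state. We check the remaining states.

- For $\beta_j$ with $j<i$, the state $\{p_j,q_j\}$ is a cherry. The spine edge after $s_j$ separates the first state from the last.
- For $\alpha_j$ with $j>i$, the state $\{q_{j-1},p_j\}$ is a cherry. The spine edge before $s_j$ separates the first state from the last.
- Consider $\alpha_j$ with $j<i$, or with $j=i$ and the order $p_i,s_i$. If $j\ge2$, the state $\{q_{j-1},p_j\}$ lies in the three consecutive entries centred at $s_{j-1}$. The first state lies before these entries and the last state after them. If $j=1$, the state $\{a,p_1\}$ lies in the first two entries and the last state lies after them.
- Consider $\beta_j$ with $j>i$, or with $j=i$ and the order $s_i,p_i$. If $j<n$, the state $\{p_j,q_j\}$ lies in the three consecutive entries centred at $s_{j+1}$. The first state lies before these entries and the last state after them. If $j=n$, the state $\{p_n,b\}$ lies in the last two entries and the first state lies before them.

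So the order $p_i,s_i$ displays every character except $\beta_i$, and the order $s_i,p_i$ displays every character except $\alpha_i$. ∎

## 4. Five states cannot block every splice

In this section, $A$ and $B$ are binary trees on a set $Y$ containing $a,b$. Each taxon has an integer *level* $\ell(u)\in[-100,100]$. We assume that $\ell(a)=-100$, that $\ell(b)=100$, that every even level occurs, and that
$$\ell(u)+2\le\ell(v)\quad\Longrightarrow\quad u<_Av\ \text{ and }\ u<_Bv .$$

A set has *radius $\rho$* if it contains all taxa of level below $-\rho$ and none of level above $\rho$. A *cut of radius $\rho$* is a five-state character, displayed by both trees, in which $a$ and $b$ lie in different states $L$ and $R$, with both $L$ and $Y\setminus R$ of radius $\rho$. Its other states are called *inner*. Their taxa have levels in $[-\rho,\rho]$.

Let $U,V$ be distinct states of a cut.

- The cut *blocks an $A$-prefix $S$ via $(U,V)$* if $U$ crosses $S$, $V\cap S=\emptyset$, and $a$ and $U$ lie in different $B$-branches of $V$.
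- The cut *blocks a $B$-prefix $Z$ via $(U,V)$* if $U$ crosses $Z$, $V\subseteq Z$, and $b$ and $U$ lie in different $A$-branches of $V$.

The two definitions are exchanged by the symmetry that swaps $A$ with $B$, swaps $a$ with $b$, negates levels and complements prefixes. Section 5 shows that blocking is what prevents us from following $A$ up to an edge and $B$ afterwards.

**Lemma 4.** *The following cannot both hold.*

**(H1)** *Every set $P$ of at least two taxa, with all levels in $[-62,62]$, satisfies $d_A(P)+d_B(P)\ge4$.*

**(H2)** *For each $\rho\in\{2,32,62\}$, every $A$-prefix and every $B$-prefix of radius $\rho$ is blocked by a cut of radius $\rho+30$.*

*Proof.* Assume both.

**Step 1: a blocked prefix has at least three branches.** Suppose a cut blocks an $A$-prefix $S$ via $(U,V)$. The span $B[S]$ contains a path from $a$ to $U$, so it meets $B[V]$. Hence $V$ meets at least two $B$-branches of $S$. Each of $U,V$ therefore crosses every such branch that it meets. By (B2),
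$$V\text{ meets at least two }B\text{-branches of }S,\ \ U\text{ meets at least one, and none is met by both.}\tag{2}$$
By (H2) and symmetry, all $A$-prefixes $S$ and $B$-prefixes $Z$ of radius $62$ satisfy
$$d_B(S)\ge3,\qquad d_A(Y\setminus Z)\ge3. \tag{3}$$

**Step 2: rich cuts.** Call a cut of radius $62$ *rich* if it has at least two non-singleton inner states. By (B2), the numbers $d_A(P)+d_B(P)-2$ sum to at most $6$ over its states $P$. A non-singleton inner state contributes at least $2$, by (H1).

By (3), $L$ contributes at least $1$, with equality only if $d_A(L)=2$ and $d_B(L)=1$. The symmetric statement holds for $R$. In a rich cut, equality must hold throughout. Thus a rich cut has five states and satisfies
$$d_A(L)=d_B(R)=2,\qquad d_B(L)=d_A(R)=1. \tag{4}$$
Exactly two of its inner states are non-singletons, and each of these has $d_A+d_B=4$.

**Step 3: a pair of nearby prefixes.** Take the smallest $B$-prefix containing a chosen taxon of level $0$. Let $S$ be the smallest $A$-prefix containing this $B$-prefix, and let $Z$ be the largest $B$-prefix contained in $S$. Both $S$ and $Z$ have radius $2$.

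By minimality of $S$, some $z\in Z$ has the last $A$-position occurring in $S$. By maximality of $Z$, some $z'\notin S$ has the first $B$-position occurring in $Y\setminus Z$. Neither is $a$ or $b$, and $z$ strictly precedes $z'$ in both trees. For $w\in S\setminus Z$, define
$$\Lambda(w)=\{u\in Z:\ w\le_Au\},\qquad \Gamma(w)=\{u\in Y\setminus S:\ u\le_Bw\}.$$
Then $z\in\Lambda(w)$ and $z'\in\Gamma(w)$.

Choose a cut $\Phi$ of radius $32$, with end states $L,R$, that blocks $S$ via $(U,V)$. Choose a cut $\Phi'$ of radius $32$, with end states $L',R'$, that blocks $Z$ via $(U',V')$. Each statement we prove about $\Phi$ has a symmetric version for $\Phi'$.

The cluster $Z$ lies in the $B$-branch of $V$ containing $a$, so $U$ and $V$ are both disjoint from $Z$. In particular, neither is $L$. Neither is a singleton, since $U$ crosses $S$ and $d_B(V)\ge2$. Only $U$ crosses $S$, so $L\subseteq S$. We record two further observations.

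**(a)** If $w\in U\cap S$, then $A[U]$ contains the position of every $u\in\Lambda(w)$. Hence $u$ lies in an $A$-branch of $U$ containing neither $a$ nor $b$.

**(b)** If $R\in\{U,V\}$, the $B$-branch of $V$ containing $a$ is a prefix that contains $Z$ and avoids $U\cup V$. If also $z'\in U\cup V$, this branch equals $Z$.

**Step 4: the two types of blocking cut.** We claim that $\Phi$ has one of the following forms.

- *Type I:* $V=R$ and $U\cup V=Y\setminus Z$.
- *Type II:* the states are $L,U,V,\{z\},\{t\}$, where $R\in\{U,V\}$ and $t\notin Z$.

Let $Q$ be the state containing $z$. It lies in $S$, differs from $U$ and $V$, and is inner by (a).

Suppose first that $\Phi$ is rich. By (a), $d_A(U)\ge2$, so $U\ne R$ by (4). Then $a,z,b$ lie in three different $A$-branches of $U$, and so $d_A(U)=3$.

The span $A[L]$ avoids the position of $z$. Thus one $A$-branch of $L$ contains $z$ and $Y\setminus S$, and hence contains $Q,U,V$. By (4), $L$ has a second $A$-branch. This must be the fifth state $Q'$, and $Q'\subseteq S$. It follows that $V=R$ and $Y\setminus S\subseteq U\cup V$. By (B2), $d_A(Q)=d_A(Q')=1$. Step 2 therefore shows that one of $Q,Q'$ has $d_B=3$.

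By (b) and (4), $Z$ is one of exactly two $B$-branches of $R$. If $Q'\not\subseteq Z$, these two branches are $L\cup Q$ and $U\cup Q'$. The complement of $Q$ is then the union of a state and a $B$-cluster, so $d_B(Q)\le2$. Likewise $d_B(Q')\le2$, a contradiction. Hence $Z=L\cup Q\cup Q'$, and $\Phi$ has type I.

Now suppose that $\Phi$ is not rich. Then $R\in\{U,V\}$ and $Q=\{z\}$. There is at most one further state, a singleton $\{t\}$. If $t$ exists and $t\notin Z$, we have type II.

Otherwise $Y\setminus S\subseteq U\cup V$, and (b) gives $U\cup V=Y\setminus Z$. The complement of $V$ is thus $Z\cup U=S\cup U$. Hence $d_B(V)=2$, and $d_A(V)=1$ because $U$ meets the $A$-cluster $S$. By (H1), $V$ is not inner. So $V=R$ and we have type I. This proves the claim.

For every $w\in U\cap S$ we now have
$$|\Gamma(w)|\ge2\ \text{ in both types},\qquad \Lambda(w)=\{z\}\ \text{ in type II}. \tag{5}$$
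The second statement follows from (a). For the first, there are two cases.

- If $U=R$, then $B[U]$ contains the spine from the position of $w$ to $b$. The span $B[V]$ also meets the spine, so it lies before $w$. Thus $V\subseteq\Gamma(w)$.
- If $V=R$, then $U$ lies in a $B$-cluster containing neither $a$ nor $b$. Also, $B[R]$ meets the path from $a$ to $w$. These two facts give
$$\emptyset\ne U\setminus S\subseteq\Gamma(w),\qquad R\cap\Gamma(w)\ne\emptyset. \tag{6}$$

Symmetrically, every $w'\in U'\setminus Z$ lies in $S$ and satisfies
$$|\Lambda(w')|\ge2,\qquad \Gamma(w')=\{z'\}\ \text{ if }\Phi'\text{ has type II}. \tag{5'}$$
For $\Phi'$, type I means that $V'=L'$ and $U'\cup L'=S$.

**Step 5: type I is impossible.** Suppose $\Phi$ has type I. Then $U$ is a $B$-branch of $R$, hence a $B$-cluster. The complement $S\cup U$ of $R$ lies in a single $A$-branch, so $R$ is an $A$-cluster.

Take $w\in U'\setminus Z$. Since $S\setminus Z\subseteq U$, we have $w\in U\cap S$. By (5) and (5′), $\Phi'$ also has type I.

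Using (6), choose $q\in U\setminus S$ and $y\in R\cap\Gamma(w)$. By the symmetric version of (a), each taxon of $\Gamma(w)$ lies in a $B$-branch of $U'$ containing neither $a$ nor $b$. The branches containing $q$ and $y$ differ, because $U'$ crosses the $B$-cluster $U$. Those containing $a$ and $b$ differ, because $U'$ crosses $Z$.

Hence $d_B(U')\ge4$, and (B2) gives $d_B(R')=1$. By (4), $\Phi'$ is not rich, so its states are $L',U',\{q\},\{y\},R'$. Therefore $Y\setminus S=R'\cup\{q,y\}$.

The set $U\setminus S$ lies in $\Gamma(w)$, so it avoids $R'$. It also avoids $y$, and therefore equals $\{q\}$. Thus the $A$-cluster $R$ equals $R'\cup\{y\}$, giving $d_A(R')\le2$. Since $R'$ is the complement of a $B$-prefix of radius $32$, this contradicts (3).

By symmetry, both $\Phi$ and $\Phi'$ have type II.

**Step 6: two prefixes differing only in $z,z'$.** Fix $w'\in U'\setminus Z$. By (5) and (5′),
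$$w'<_Aw\quad\text{and}\quad w'<_Bw\qquad\text{for all }w\in U\cap S. \tag{7}$$
Let $S_1$ be the $A$-branch of $U$ containing $a$. It is the prefix of taxa that strictly precede all of $U$. It contains $L$ and $w'$, lies in $S$, and omits $z$. So $S_1$ has radius $32$ and equals $L$ or $L\cup\{t\}$. We claim that
$$Z_1=S_1\cup\{z,z'\}$$
is a $B$-prefix.

If $t=z'$, then $S_1=L$. The prefix described in (b) contains $L$ and $z$. It also contains $z'$, since $z'\le_Bw'$ and $w'\in L$. It therefore equals $Z_1$.

If $t\ne z'$, then $z'\in U\cup V$, so (b) gives $Z=L\cup\{z\}$. Hence $w'=t$ and $S_1=L\cup\{t\}$. By (5′) and (7), the set of taxa $u\le_Bt$ is exactly $Z\cup\{t,z'\}=Z_1$. This proves the claim.

**Step 7: $S_1$ cannot be blocked.** By (H2), a cut of radius $62$, with end states $L_1,R_1$, blocks $S_1$ via some pair $(U_1,V_1)$. By (B1) and (2), the $B$-branches of $S_1$ are exactly
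$$\{z\},\qquad\{z'\},\qquad Y\setminus Z_1.$$
The state $V_1$ meets exactly two of these, and $U_1$ meets only the third.

If $z\in U_1$, then the $B$-cluster $Z\subseteq S_1\cup\{z\}$ avoids $V_1$, contains $a$ and meets $U_1$. This contradicts the definition of blocking. So $z\in V_1$, and there are two cases.

- If $z'\in U_1$, then $b\notin U_1$. The span $A[U_1]$ contains the position of $z$, which separates $z$ from $b$. So $b\notin V_1$.
- If $z'\in V_1$, then $V_1=\{z,z'\}$. The span $A[V_1]$ contains the position of $z$, which separates $S_1$ from $b$. So $b\notin U_1$.

In both cases $U_1$ and $V_1$ are non-singleton inner states, so the cut is rich. Only $U_1$ crosses $S_1$, and $z,z'\in U_1\cup V_1$. Hence $L_1\subseteq S_1$ and $R_1\subseteq Y\setminus Z_1$.

By (4) and (B1), $L_1$ has an $A$-branch inside $S_1$, and $R_1$ has a $B$-branch inside $Y\setminus Z_1$. Each of these branches contains a state. Neither $U_1$ nor $V_1$ is contained in $S_1$ or in $Y\setminus Z_1$. Together with $L_1,R_1,U_1,V_1$, we have found six distinct states, a contradiction. ∎

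## 5. A gluing lemma

**Lemma 5.** *Let $C$ be a set of five-state characters on $X$, and let $a,b,x^-,x^+$ be distinct taxa. Let $A$ be a binary tree on $X\setminus\{x^+\}$ and $B$ a binary tree on $X\setminus\{x^-\}$, both displaying $C$. Suppose that functions $\ell_A,\ell_B:X\to\{-100,\dots,100\}$ satisfy the following.*

**(G1)** *They agree at every taxon where either takes a value in $[-99,99]$, and every even value occurs. Both equal $-100$ at $a,x^-$, and both equal $100$ at $b,x^+$.*

**(G2)** *For $T\in\{A,B\}$ and leaves $u,v$ of $T$, if $\ell_T(u)+2\le\ell_T(v)$ then $u<_Tv$.*

**(G3)** *Every non-singleton state containing $x^+$ contains another taxon with $\ell_A=100$. Every non-singleton state containing $x^-$ contains another taxon with $\ell_B=-100$.*

*Then $C$ is compatible.*

Note that a taxon may have value $100$ in one tree and $-100$ in the other.

*Proof.* Take a counterexample with $|X|$ minimum. Let $Y$ consist of $a$, $b$ and all taxa with values in $[-99,99]$. On $Y$ the two functions agree, and we call their common value the level. We show that $A|Y$ and $B|Y$ satisfy (H1) and (H2), contradicting Lemma 4. The hypotheses are invariant under the symmetry of Section 4, with $x^-$ and $x^+$ exchanged.

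**Proof of (H1).** Let $P$ have at least two taxa, all with levels in $[-62,62]$. By (G2), in either tree, each leaf outside $Y$ lies in the same branch of $P$ as $a$ or $b$. So restriction to $Y$ does not change the number of branches.

If (H1) fails for $P$, we may assume by symmetry that $d_B(P)=1$ and $d_A(P)\le2$. All taxa of $P$ then have the same $B$-position, so at most one even level occurs in $P$. Choose $p\in P$, of even level if possible. Delete $P\setminus\{p\}$ from both trees, obtaining binary trees $A',B'$. Since $P$ has at most two branches in each tree, retaining any other member of $P$ would give the same trees, up to renaming that member $p$.

Let $\varphi\in C$. By (G3), a state crossing $P$ in $X$ already crosses it in $B$, so at most one state crosses $P$. Choose $u_\varphi\in P$ in that state if it exists, and arbitrarily otherwise. Restrict $\varphi$ to $(X\setminus P)\cup\{u_\varphi\}$ and rename $u_\varphi$ as $p$.

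The trees $A',B'$ display all the resulting characters, and (G1)–(G3) still hold. By minimality, one tree on $(X\setminus P)\cup\{p\}$ displays them all. Replace its leaf $p$ by the pendant subtree of $B$ with leaf set $P$. Within that subtree, the spans of the states of each $\varphi$ are as in $B$. Outside it, they are as for the restricted character. So the new tree displays $C$, a contradiction.

**Proof of (H2).** By symmetry, it suffices to consider a prefix $S^\circ$ of $A|Y$ of radius $\rho\in\{2,32,62\}$. By (G2),
$$S=S^\circ\cup\{u:\ell_A(u)=-100\}$$
is an $A$-prefix. It contains $x^-$.

*Attempting a splice.* Fix a taxon $o$ of level $-98$. Form a tree on $X$ from $B|((X\setminus S)\cup\{o\})$ by replacing the leaf $o$ with the pendant subtree of $A$ on $S$. This tree fails to display some $\varphi\in C$.

By (G3), a state crossing $S$ in $X$ already crosses it in $A$. So at most one state of $\varphi$ crosses $S$, and no two spans meet in the inserted subtree. If no state crossed $S$, the new tree would display $\varphi$. Hence there are a state $U$ crossing $S$ and a state $V\subseteq X\setminus S$ such that $B[V]$ meets $B[(U\setminus S)\cup\{o\}]$. As $B[U]$ and $B[V]$ are disjoint,
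$$o\text{ and }U\text{ lie in different }B\text{-branches of }V. \tag{8}$$

*Turning $\varphi$ into a cut.* For each $g\in\{\rho+4,\rho+10,\dots,\rho+28\}$, consider the taxa with levels in $[g-2,g+2]$. These five sets have disjoint spans in $A$, by (G2). A colouring for $\varphi$ has at most four change edges, so one of the sets lies in a single state. The same argument applies to negative levels.

We obtain even integers $g^-<0<g^+$ with $\rho+4\le|g^\pm|\le\rho+28$, and states $M^\pm$ containing all taxa with levels in $[g^\pm-2,g^\pm+2]$.

In each $T\in\{A,B\}$, let $e_T^\pm$ be the spine edge following the position of a chosen taxon of level $g^\pm$. This edge lies in $T[M^\pm]$. The two edges divide $T$ into a left, a middle and a right part. The middle part contains all taxa with levels in $[g^-+2,g^+-2]$, and only taxa with levels in $[g^--1,g^++1]$. The edge defining $S$ lies in the middle part of $A$.

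Define $\varphi^\circ$ on $Y$ by restricting $\varphi$, then moving all taxa of level at most $g^-$ into $M^-$ and all taxa of level at least $g^+$ into $M^+$. In either tree, this amounts to recolouring the left part with $M^-$ and the right part with $M^+$. The colour classes stay connected, so $A|Y$ and $B|Y$ display $\varphi^\circ$.

*Checking that $\varphi^\circ$ blocks $S^\circ$.* Call a state *central* if all its taxa have levels strictly between $g^-+2$ and $g^+-2$. Suppose a state other than $M^\pm$ has a span meeting the middle part of either tree. That span avoids the two boundary edges, so it lies in the middle part. By (G3), the state does not contain the taxon missing from that tree. Hence it is central.

In particular, $U$ is $M^-$, $M^+$ or central. So it contains a taxon $u$ with level in $[g^-+2,g^+-2]$. By (8), the path from $o$ to $u$ in $B$ contains a vertex $v$ of $B[V]$.

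We have $V\ne M^-$, because $M^-$ meets $S$. If $v$ were in the left part, all of $V$ would lie there. Since $V\cap S=\emptyset$, all taxa of $V$ would have $\ell_B=-100$. They would then strictly precede both $o$ and $u$, and $B[V]$ would miss the path. So $v$ lies in the middle part, and $V$ is central or $M^+$.

The path from $o$ to $u$ traverses $e_B^-$ before reaching $v$. Hence $U\ne M^-$, since otherwise $v\in B[U]$. Also $M^-\ne M^+$, since only $U$ crosses $S$. Thus $\varphi^\circ$ is a cut of radius $\rho+30$, and $M^+$ has no taxon in the left part of either tree.

Let $U^\circ,V^\circ$ be the states of $\varphi^\circ$ arising from $U,V$. Central states are unchanged. The state $M^+$ keeps its intersection with $S$ and the part of its span in the middle of $B$, and it now contains $b$. Consequently $U^\circ$ crosses $S^\circ$, $V^\circ$ avoids $S^\circ$, and $v\in B[V^\circ]$.

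Finally, $a$ lies in the left part of $B$, so $v$ lies on the path from $a$ to $u\in U^\circ$. Therefore $\varphi^\circ$ blocks $S^\circ$ via $(U^\circ,V^\circ)$. ∎

## 6. Proof of Theorem 2

Let $C$ be an incompatible set of five-state characters on $X$ whose restriction to every proper subset of $X$ is compatible. We derive a contradiction when $|X|$ exceeds an absolute constant.

For each $x\in X$, choose a binary tree $T_x$ on $X\setminus\{x\}$ displaying $C$. Fix $x_0\in X$, and fix a colouring of $T_{x_0}$ for each character. Contract every internal edge that is not a change edge of any character, and call the result $T^*$. The colourings pass to $T^*$. Every internal vertex of $T^*$ has degree at least three, and every internal edge is a change edge of some character.

### Step 1: $T^*$ has maximum degree at most nine

Suppose $v$ has degree at least ten. Call the sets of taxa in the components of $T^*-v$ *arms*. For $\varphi\in C$, let $O_\varphi$ be the state colouring $v$. Every other state of $\varphi$ meets at most one arm. At most four arms are not contained in $O_\varphi$; call these *$\varphi$-exceptional*.

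Call an arm *tied* if, for some $\varphi$, it meets a state other than $O_\varphi$ that contains $x_0$. Suppose there are eight tied arms $D_1,\dots,D_8$, witnessed by characters $\varphi_i$ and taxa $u_i\in D_i$. Each $\varphi_i$ has at most three exceptional arms besides $D_i$. Since $8\cdot3<\binom82$, there are $i\ne j$ with $D_j\subseteq O_{\varphi_i}$ and $D_i\subseteq O_{\varphi_j}$.

Take a taxon $o$ in an arm that is exceptional for neither character. The two characters restrict to
$$\{x_0,u_i\}\mid\{u_j,o\}\qquad\text{and}\qquad\{x_0,u_j\}\mid\{u_i,o\}.$$
These are incompatible on four taxa, contradicting the minimality of $X$.

So some arm $D$ is not tied. For each $\varphi$, the only state that can cross $D$ in $X$ is $O_\varphi$. Let $T'$ be a tree on $X\setminus D$ displaying $C$. Any two of the sets $O_\varphi\setminus D$ share an arm. By the Helly property, their spans in $T'$ have a common vertex $w$.

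Reattach the component of $T^*-v$ containing $D$ to $w$ in place of $v$. If $w$ was a leaf, hang its taxon from $w$ by a new edge. The resulting tree displays $C$, a contradiction.

### Step 2: a long ordered region

By Step 1, a sufficiently large $X$ forces an arbitrarily long path of internal edges in $T^*$. Write its edges in order as $e_j$, and choose a character $\varphi_j$ having $e_j$ as a change edge. For $j<k$, let $H(j,k)$ be the component of $T^*-\{e_j,e_k\}$ between these edges.

Colour each triple $j<k<l$ as follows:

- red, if $\varphi_j$ has a change edge in $H(k,l)$;
- otherwise blue, if $\varphi_l$ has a change edge in $H(j,k)$;
- otherwise white.

No eleven indices have all their triples red, since the first character would have change edges in five disjoint subtrees. The same holds for blue, using the last character. By Ramsey's theorem, a sufficiently long path has as many indices as we wish with all triples white.

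Put $n=6000$, and relabel such a subsequence as $e_{-1},e_0,\dots,e_{2n+1}$. This requires only that $|X|$ exceed an absolute constant.

For $0\le i\le n$, let $X_i$ be the set of taxa in $H_i=H(2i-1,2i+1)$. Both ends of $e_{2i}$ have degree at least three, so $|X_i|\ge2$. Let $E^-$ be the set of taxa before $e_{-1}$, and $E^+$ the set after $e_{2n+1}$.

For $1\le i<n$, the character $\varphi_{2i}$ changes at $e_{2i}$, and has no change edge in $H(-1,2i-1)$ or $H(2i+1,2n+1)$. So it has distinct states $L_i,R_i$ with
$$\bigcup_{j<i}X_j\subseteq L_i,\qquad\bigcup_{j>i}X_j\subseteq R_i,\qquad L_i\cap E^+=R_i\cap E^-=\emptyset. \tag{9}$$

### Step 3: choosing two trees

There are at most $17$ taxa $x\neq x_0$ for which $\{x,x_0\}$ is a state of a character in $C$. To see this, fix $y\ne x_0$. If $x\ne y$ is such a taxon, the pair has at most four branches in $T_y$, by (B2). So $x$ is within distance five of $x_0$ in $T_y$. A binary tree has at most $16$ such leaves.

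We can therefore choose
$$x^-\in X_{10}\cup\dots\cup X_{20},\qquad x^+\in X_{n-20}\cup\dots\cup X_{n-10},$$
so that neither $\{x^-,x_0\}$ nor $\{x^+,x_0\}$ is a state.

Let $x\in\{x^-,x^+\}$, say $x\in X_i$, and let $U$ be a non-singleton state containing $x$. Then
$$U\setminus\{x\}\ \text{ meets }\ X_{i-5}\cup\dots\cup X_{i+5}. \tag{10}$$
Indeed, take $u\in U\setminus\{x,x_0\}$. If $u$ is outside this union, the path from $x$ to $u$ in $T^*$ passes through the next five subtrees $H_j$ on one side of $H_i$. One of them contains no change edge of the character in question. It has colour $U$ throughout, so $X_j\subseteq U$.

Put $A=T_{x^+}$ and $B=T_{x^-}$. Choose $c_i\in X_i\setminus\{x^-,x^+\}$ for each $i$, and set $a=c_0$ and $b=c_n$. For $T\in\{A,B\}$ and leaves $u,v$ of $T$,
$$u\in X_i,\quad v\in X_j,\quad j\ge i+2\quad\Longrightarrow\quad u<_Tv, \tag{11}$$
because $a,u\in L_{i+1}$ and $v,b\in R_{i+1}$ by (9).

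### Step 4: defining the levels

Let $E=E^-\cup E^+\cup\{x_0\}$ and $T\in\{A,B\}$. The span $T[R_1]$ contains the spine from the position of $c_2$ to $b$. The state $R_1$ avoids $E^-$ and has at most four branches. Hence the taxa of $E^-$ occupy at most four positions on that part of the spine.

Likewise, using $L_{n-1}$, the taxa of $E^+$ occupy at most four positions up to that of $c_{n-2}$. So in each tree, $E$ occupies at most nine positions from that of $c_2$ to that of $c_{n-2}$.

For the nineteen values $k=300,600,\dots,5700$, consider the closed spine interval between the positions of $c_{k-100}$ and $c_{k+100}$. By (11), these intervals are pairwise disjoint in each tree. So for some $k$, the interval contains no position of a taxon of $E$ in either tree.

Fix this $k$. For $T\in\{A,B\}$, define
$$
\ell_T(u)=\begin{cases}
\max\{-100,\min\{100,\,i-k\}\}&\text{if }u\in X_i,\\
-100&\text{if }u\in E\text{ and }u<_Tc_{k-100},\\
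100&\text{if }u\in E\text{ and }c_{k+100}<_Tu.
\end{cases}
$$
Condition (G1) holds by construction. Condition (G2) follows from (11) and the choice of $k$. Condition (G3) follows from (10), since $25\le k-100$ and $k+100\le n-25$.

Lemma 5 now shows that $C$ is compatible, a contradiction. This proves Theorem 2 and, together with Theorem 1, Corollary 3. ∎

## References

1. P. Buneman, The recovery of trees from measures of dissimilarity, in *Mathematics in the Archaeological and Historical Sciences*, Edinburgh University Press, 1971, 387–395.
2. M. Habib and T.-H. To, On a conjecture of compatibility of multi-states characters, 2011. arXiv:1105.1109.
3. L. van Iersel, M. Jones and S. Kelk, A third strike against perfect phylogeny, *Systematic Biology* 68 (2019), 814–827. arXiv:1804.07232.
4. F. Lam, D. Gusfield and S. Sridhar, Generalizing the splits equivalence theorem and four gamete condition: perfect phylogeny on three-state characters, *SIAM Journal on Discrete Mathematics* 25 (2011). arXiv:0905.1417.
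5. B. Shutters, S. Vakati and D. Fernández-Baca, Incompatible quartets, triplets, and characters, *Algorithms for Molecular Biology* 8 (2013), article 11. Preliminary version: arXiv:1205.5779.
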